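\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.2in]{geometry}

\newcommand{\JJ}{\mathbb J}
\newcommand{\brF}{\breve F}
\newcommand{\brI}{\breve{\mathcal I}}
\newcommand{\brK}{\breve{\mathcal K}}
\newcommand{\brP}{\breve{\mathcal P}}
\newcommand{\tSS}{\tilde{\mathbb S}}
\newcommand{\tW}{\tilde W}
\newcommand{\Flag}{\mathscr Flag}
\newcommand{\s}{\sigma}
\newcommand{\hG}{\widehat G}
\newcommand{\hH}{\widehat H}
\newcommand{\hT}{\widehat T}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\FS}{FS}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
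\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Birational types of components]{Birational types of the components of affine Deligne--Lusztig varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every irreducible component of a basic affine Deligne--Lusztig variety, at any parahoric level, has a canonical rational map to a classical Deligne--Lusztig variety. We show that its generic fibre is stably rational. Hence the stable birational type of the component is determined by an elliptic conjugacy class in a finite Weyl group.

For unramified basic elements and hyperspecial level, we then refine the Chen--Zhu formula. If the $d$-th power of Frobenius acts as the opposition involution, the number of orbits of components whose class has all rotation angles at least $\pi/d$ is a $d$-th Frobenius--Schur indicator of $V_\mu$ for the split symmetric subgroup of the dual group.
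\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

Basic affine Deligne--Lusztig varieties uniformize the basic loci of Shimura varieties in positive characteristic. In the cases of Coxeter type they are unions of classical Deligne--Lusztig varieties \cite{GH}. G\"ortz \cite{Go} proved that this decomposition can be recovered from relative positions to the building of the $\s$-centralizer $\JJ$: it is the $\JJ$-stratification of Chen and Viehmann \cite{CV}. These cases are rare. One would like to know in general which classical varieties govern the geometry, and how often each of them occurs. In this paper we study this question for the irreducible components.

At hyperspecial level, the \emph{set} of components is understood. Chen and Zhu conjectured that the number of $\JJ$-orbits is a weight multiplicity for the dual group. This was proved by Xiao and Zhu \cite{XZ} for unramified elements, and by Nie \cite{Nie} and Zhou and Zhu \cite{ZZ} in general. The stabilizers were determined in \cite{HZZ}, \cite{Nie}. Less is known about the components as varieties. For minuscule coweights there are explicit open parts, see \cite{LO}, \cite{XZ}, \cite{Nie}, \cite{Sh2}, and there are detailed descriptions for $GU(2,n-2)$ in \cite{FHI} and for $GL_3$ in \cite{Sh1}. Already for $GU(2,n-2)$, different components of the same variety lead to different Deligne--Lusztig varieties. We show that this finer information is also encoded in the dual group.

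Let $F$ be a non-archimedean local field, $\brF$ the completion of its maximal unramified extension, and $\s$ the Frobenius. Let $G/F$ be a tamely ramified semisimple group of adjoint type, and $\brK\subset G(\brF)$ a $\s$-stable parahoric subgroup. For $b\in G(\brF)$ basic and $w$ in the Iwahori--Weyl group, the $\s$-centralizer $\JJ$ of $b$ acts on
\[
X_w(b)=\{g\in G(\brF)/\brK;\ g^{-1}b\s(g)\in\brK w\brK\}.
\]
All varieties in characteristic $p$ are replaced by their perfections. Two of them are \emph{stably birational} if they become birational after multiplication by affine spaces.

A point of $X_w(b)$ defines a point in the building of $G$ over $\brF$, which has a nearest point in the building of $\JJ$. On a dense open part of an irreducible component $Z$ this nearest point is constant. We call it the \emph{centre} of $Z$. Taking the direction from the centre, we get a rational map from $Z$ to a partial flag variety over the residue field, the \emph{gate map}.

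\begin{theorem}[Theorem \ref{thm-gate}]\label{intro-gate}
The gate map of an irreducible component $Z$ of $X_w(b)$ dominates an irreducible classical Deligne--Lusztig variety, and its generic fibre is stably rational. It determines an elliptic twisted conjugacy class $C(Z)$ in the Weyl group of the centre, and $Z$ is stably birational to the Deligne--Lusztig variety of any element of minimal length in $C(Z)$.
\end{theorem}

The existence of \emph{some} Deligne--Lusztig variety stably birational to $Z$ can also be extracted from He's reduction algorithm \cite{He1}. The point of the theorem is that one can read it off from the building. This is what allows us to count.

Now let $G$ be unramified and $\brK$ hyperspecial, and let $\mu$ be any dominant coweight. We consider the unramified basic class, which is the one relevant to the Tate conjecture in \cite{XZ}. As $G$ is adjoint, we may take $b=1$. Then $C(Z)$ is a $\s$-conjugacy class in the finite Weyl group $W_0$. Let $\vartheta(Z)\in(0,\pi]$ be the smallest rotation angle of $w\s$, for $w\in C(Z)$.

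Let $\hG$ be the complex dual group, $V_\mu$ its representation of highest weight $\mu$, and $\rho$ the half sum of the positive roots of $G$. Let $d\ge1$ be such that $\s^d=-w_0$ on coweights, and set $s=\exp(\pi i\rho/d)\s\in\hG\rtimes\langle\s\rangle$. Then $s^d$ acts on $\hG$ as a Chevalley involution. Denote its group of fixed points by $\hH$, and the standard compact form of $\hH$ by $\hH_c$. Our main result is the following.

\begin{theorem}[Theorem \ref{thm-main}]\label{intro-main}
The number of $\JJ$-orbits of irreducible components $Z$ of $X_\mu(1)$ with $\vartheta(Z)\ge\pi/d$ is
\[
\FS_d(V_\mu):=\int_{\hH_c}\tr\bigl(s^{-d}(sh)^d,\ V_\mu\bigr)\,dh .
\]
\end{theorem}

Here $dh$ has total mass $1$. For $d=1$ the integral is $\dim V_\mu^{\hH}$. For large $d$ all components are counted, so the integral is the weight multiplicity of Chen and Zhu. For unitary groups the formula becomes a branching rule.

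\begin{corollary}[Section \ref{sec-examples}]\label{intro-unitary}
Let $G$ be the unramified adjoint unitary group in $n\ge3$ variables, so that $C(Z)$ is given by a partition of $n$ into odd parts. Let $d$ be odd, and let $n_i$ be the number of elements of $\{n-2,n-4,\dots,2-n\}$ congruent to $i$ modulo $d$. The number of $\JJ$-orbits of components of $X_\mu(1)$ whose partition has all parts $\le d$ is
\[
\dim V_\mu^{\hH_d},\qquad \hH_d=SO_{n_0+1}\times GL_{n_1}\times\dots\times GL_{n_{(d-1)/2}}\subset SO_n\subset SL_n .
\]
For signature $(r,n-r)$ with $r(n-r)$ even, it is the coefficient of $z^r$ in
\[
(1+z^{n_0+1})\prod_{i=1}^{(d-1)/2}(1+z^2+\dots+z^{2n_i}).
\]
\end{corollary}

Integers $d$ as above exist for all absolutely simple unramified groups, except the split groups of type $A_n$ ($n\ge2$), $D_{2n+1}$ and $E_6$. In split type $A$ there is only one elliptic class, and nothing to refine. For all unramified groups, Theorem \ref{thm-demazure} gives the number of components with each individual class, in a less closed form. We do not prove that distinct classes give distinct stable birational types.

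The proof of Theorem \ref{intro-main} constructs a basis of a space of $\hH$-invariants in $V_\mu^{\otimes d}$ which is permuted by rotation of the factors. Its fixed elements correspond to the components in question. Counting by the trace of a rotation is an idea of Westbury \cite{We} and Fontaine and Kamnitzer \cite{FK}, who treat $\hG$-invariants. Our basis vectors are values of functions of the kind introduced in \cite{XZ}, where components are also related to convolution fibres. The calculation behind Corollary \ref{intro-unitary} is essentially that of Rains \cite{Ra} for powers of random matrices. Projections to the building of $\JJ$ appear in \cite{CN}.

\emph{Outline of the paper.} Section 1 contains the facts that we need on classical Deligne--Lusztig varieties, and the notation. In Section 2 we study the gate map. In Section 3 we count the components and work out examples.

\section{Preliminaries}

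\subsection{Deligne--Lusztig varieties}\label{sec-dl}

Let $k$ be an algebraic closure of $\mathbb F_q$. Let $\bar G/k$ be a connected reductive group, $\phi$ the Frobenius of an $\mathbb F_q$-structure, and $\bar T\subset\bar B$ a $\phi$-stable Borel pair. Let $(W,S)$ be the Weyl group, with longest element $w_0$. For $u\in W$ set
\[
X(u)=\{g\bar B;\ g^{-1}\phi(g)\in\bar Bu\bar B\}.
\]
Its closure is $\bigcup_{u'\le u}X(u')$. We say that $u$ has \emph{full support} if it lies in no proper $\phi$-stable standard parabolic subgroup. In this case $X(u)$ is irreducible \cite{BR}.

For $u$ of full support and $t\in S$, consider the following steps:
\begin{enumerate}
\item[(a)] replace $u$ by $tu\phi(t)$, if the two have the same length;
\item[(b)] replace $u$ by $tu$, if $\ell(tu\phi(t))=\ell(u)-2$.
\end{enumerate}
Both preserve full support. In case (a) the two perfect varieties are isomorphic. In case (b) an open part of $X(u)$ is a Zariski locally trivial $\mathbb G_m$-bundle over $X(tu)$. See the proof of \cite{DL}, Theorem 1.6.

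By results of Geck, Kim and Pfeiffer, proved uniformly in \cite{HN}, such steps lead to an element of minimal length in an elliptic $\phi$-conjugacy class. Moreover, all elements of minimal length in this class are related by steps (a). The class does not depend on the choice of steps \cite{He2}, and we denote it by $C(u)$. So $X(u)$ is stably birational to $X(w)$ for every $w$ of minimal length in $C(u)$.

For $L\subset S$ let $\bar P_L$ be the standard parabolic subgroup, and $\mathcal F_L=\bar G/\bar P_L$. We index the $\bar G$-orbits $\mathcal O(u)$ in $\mathcal F_L\times\mathcal F_{\phi(L)}$ by the \emph{longest} representatives $u$ of $W_L\backslash W/W_{\phi(L)}$, and set
\[
Y(u)=\{z\in\mathcal F_L;\ (z,\phi(z))\in\mathcal O(u)\}.
\]
The variety $X(u)$ is open and dense in the inverse image of $Y(u)$ in $\bar G/\bar B$. Hence for $u$ of full support, $Y(u)$ is irreducible and stably birational to $X(u)$. Since $X(1)\subset\overline{X(u)}$, the closure of $Y(u)$ contains $n\bar P_L$ for all $n\in W^\phi$.

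\subsection{The smallest angle}

We let $\phi$ act on the real span of the coroots as an isometry permuting the simple coroots. If $C$ is an elliptic class and $w\in C$, then $w\phi$ has no eigenvalue $1$. Let $\vartheta(C)$ be the least $\vartheta>0$ such that $e^{i\vartheta}$ is an eigenvalue.

The Demazure product $u_1*\dots*u_m$ is the largest element of the form $u'_1\cdots u'_m$ with $u'_j\le u_j$. In particular,
\begin{equation}\label{eq-w0}
u_1*\dots*u_m=w_0\iff w_0=u'_1\cdots u'_m\ \text{ for some }u'_j\le u_j ,
\end{equation}
and $x*y=w_0$ if and only if $x\ge w_0y^{-1}$. Suppose that $\phi^d=-w_0$. Then $\phi^d(x)=w_0xw_0$, and \eqref{eq-w0} gives
\begin{equation}\label{eq-rotate}
x*y=w_0\iff y*\phi^d(x)=w_0 .
\end{equation}

\begin{proposition}\label{prop-angle}
Suppose that $\phi^d=-w_0$. Then $u*\phi(u)*\dots*\phi^{d-1}(u)=w_0$ if and only if $u$ has full support and $\vartheta(C(u))\ge\pi/d$.
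\end{proposition}

\begin{proof}
The equality forces full support, which we now assume. By \eqref{eq-rotate}, it holds for $x*y$ if and only if it holds for $y*\phi(x)$. It is therefore unaffected by the steps (a) and (b). So we may replace $u$ by any $w$ of minimal length in $C(u)$.

Let $\vartheta_1<\vartheta_2<\cdots$ be the rotation angles of $w\phi$, in $(0,\pi]$. Let $V_j$ be the corresponding real subspaces, and choose $v_j\in V_j$ general. For small $\epsilon>0$ the vector $v=\sum\epsilon^jv_j$ is regular. We conjugate $w$ so that $v$ is dominant. Then $v_1$ is dominant, and $w$ is in good position, hence of minimal length, by \cite{HN}, Section 5.

Suppose that the equality holds. By \eqref{eq-w0} we have $-1=(x_1\phi)\cdots(x_d\phi)$ with $x_j\le w$. Since $v_1$ and $\phi v_1$ are dominant,
\[
\angle(v_1,x_j\phi v_1)\le\angle(v_1,w\phi v_1)=\vartheta_1 .
\]
The triangle inequality for angles gives $\pi\le d\vartheta_1$.

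Conversely, let $d\vartheta_1\ge\pi$. Let $\alpha$ be a root, and $j$ the least index with $\alpha|_{V_j}\ne0$. The sign of $\alpha((w\phi)^mv)$ is that of the non-zero number $\alpha((w\phi)^mv_j)=c\cos(m\vartheta_j+\beta)$. As $\vartheta_j\le\pi\le d\vartheta_j$, this sign is not constant for $0\le m\le d$. Now concatenate reduced words for $w,\phi(w),\dots,\phi^{d-1}(w)$ to a word $(t_1,\dots,t_l)$. We have shown that the gallery of this type starting in the dominant chamber crosses every wall.

Let $G_i\subset\bar G$ be the rank one subgroup attached to the wall crossed in step $i$. Then
\[
G_1\cdots G_l\,t_1\cdots t_l\bar B\subset\bar P_{t_1}\cdots\bar P_{t_l}=\overline{\bar B(t_1*\dots*t_l)\bar B}.
\]
Every root subgroup lies in some $G_i$. So the resulting map $\prod G_i\to\bar G/\bar B$ has surjective differential at the identity (before perfection). Hence $t_1*\dots*t_l=w_0$.
\end{proof}

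\subsection{Notation}

Let $F$ and $G$ be as in the introduction, with residue field $\mathbb F_q$. We mostly follow the notation of \cite{Go}, and refer to \cite{KP} for Bruhat--Tits theory. Let $\breve{\mathcal B}$ be the building of $G$ over $\brF$, with a Euclidean metric invariant under $G(\brF)$ and $\s$. We fix a $\s$-stable apartment $\breve{\mathscr A}$ and a $\s$-stable alcove $\mathfrak a$ in it. These give the maximal torus $T$, the Iwahori subgroup $\brI$, the Iwahori--Weyl group $\tW$ and the set $\tSS$ of simple affine reflections. We identify $\tSS$ with the set of simple affine roots. For $P\subset\tSS$ with $W_P$ finite, $\brP$ is the standard parahoric subgroup.

Let $K\subset\tSS$ be a $\s$-stable such subset, and $\Flag_K=G(\brF)/\brK$, with relative position map $\inv_K$. For $x=g\brK$ let $|x|\in\breve{\mathcal B}$ be the image under $g$ of the barycentre of the face of $\mathfrak a$ fixed by $\brK$.

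We represent the basic class by a lift $\tau$ of an element of length $0$. We write $\phi$ for the map $\tau\s$ on $\Flag_K$ and on $\breve{\mathcal B}$, and for $\mathrm{Int}(\tau)\circ\s$ on $G(\brF)$. Then $\JJ=G(\brF)^\phi$, its building is the closed convex subset $\breve{\mathcal B}^\phi$, and
\[
X_w(\tau)=\{x\in\Flag_K;\ \inv_K(x,\phi(x))=w\}.
\]

We will use that a connected unipotent group over a perfect field is an affine space, and that torsors under it over affine schemes are trivial.

\section{The gate map}

\subsection{Definition of the gate map}\label{sec-gate}

Let $y$ be a $\phi$-fixed point in the closure of $\mathfrak a$, and $P\subset\tSS$ the set of simple affine roots vanishing at $y$. Let $\bar G$ be the reductive quotient of $\brP$. Its Weyl group is $W_P$, and Section \ref{sec-dl} applies to it.

Let $O\subset\Flag_K$ be a $\brP$-orbit. It contains a unique point $x_0\in\tW/W_K$ with $a(|x_0|)\ge0$ for all $a\in P$. Let $L\subset P$ be the set where equality holds. The stabilizer of $x_0$ in $\brP$ is generated by the parahoric subgroup of $T(\brF)$ and the affine root groups $U_a$ with $a\ge0$ at both $y$ and $|x_0|$. So it is connected, and its image in $\bar G$ is $\bar P_L$.

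\begin{definition}
The \emph{gate map} is $\gamma\colon O\to\mathcal F_L$, $gx_0\mapsto\bar g\bar P_L$. We use the same letter for the corresponding map $\phi(O)\to\mathcal F_{\phi(L)}$.
\end{definition}

For $K=\emptyset$ this is the projection to the residue $\brP/\brI$ used in \cite{Go}. Note that $\gamma$ commutes with $\phi$.

Let $\mathsf P$ be the quotient of $\brP$ by a Moy--Prasad subgroup at $y$ of positive depth which acts trivially on $O$ and $\phi(O)$. Let $\mathsf U$ be the kernel of $\mathsf P\to\bar G$. By the Bruhat decomposition, $O$ and $\mathcal O(u)$ are rational, and the orbit maps from $\mathsf P$ to them have sections Zariski locally.

\subsection{Pairs of points}

Fix $w\in W_K\backslash\tW/W_K$ and consider
\[
E=\{(x,x')\in O\times\phi(O);\ \inv_K(x,x')=w\}.
\]
For a $\brP$-stable locally closed subset $E'\subset E$, set $Z(E')=\{x\in O;\ (x,\phi(x))\in E'\}$. Thus $Z(E)=X_w(\tau)\cap O$.

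\begin{lemma}\label{lem-lang}
If $E'$ is irreducible, then $Z(E')$ is non-empty of dimension $\dim E'-\dim O$, and $\brP^\phi$ permutes its irreducible components transitively. This gives a bijection between the components of $E$ and the $\brP^\phi$-orbits of components of $X_w(\tau)\cap O$.
\end{lemma}

\begin{proof}
Let $D(E')=\{g\in\mathsf P;\ (x_0,g\phi(x_0))\in E'\}$. The inverse image of $Z(E')$ under $\mathsf P\to O$ equals the inverse image of $D(E')$ under the Lang map $g\mapsto g^{-1}\phi(g)$. The stabilizers of $x_0$ and $\phi(x_0)$ are connected. Hence passing from $E'$ to $D(E')$, or from $O$ to $\mathsf P$, preserves irreducible components and codimensions. The Lang map is a finite \'etale Galois cover with group $\mathsf P^\phi$, and $\brP^\phi$ surjects onto this group. The lemma follows.
\end{proof}

The next lemma is a standard application of folded galleries; compare \cite{Ha}.

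\begin{lemma}\label{lem-rational}
Every irreducible component of $E$ is stably rational.
\end{lemma}

\begin{proof}
The projection $E\to O$ is Zariski locally trivial, so it suffices to treat the fibre over $x_0$. We may pass to its inverse image in the full affine flag variety. This is a finite union of intersections $\brI v\brI/\brI\cap\dot x_0\brI v'\brI/\brI$ with $v,v'\in\tW$.

A reduced word for $v'$ identifies the second cell with a space of galleries $(\mathfrak c_0,\dots,\mathfrak c_l)$ with fixed $\mathfrak c_0$. We subdivide it according to the $\brI$-orbits of the $\mathfrak c_i$. The alcoves containing a given panel of $\mathfrak c_{i-1}$ form a projective line. All of them lie in one $\brI$-orbit, except the gate from $\mathfrak a$. Hence on each piece, once $\mathfrak c_{i-1}$ is given, $\mathfrak c_i$ either is this gate or runs through a non-empty open subset of the line. These $\mathbb P^1$-bundles are Zariski locally trivial, so every non-empty piece is rational. Each component contains one of the pieces as a dense subset.
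\end{proof}

\subsection{The generic fibre}

Let $\mathscr A_y\subset\breve{\mathscr A}$ be the affine subspace fixed by $W_P$ and $\phi$. It is spanned by the facet of $\breve{\mathcal B}^\phi$ containing $y$.

\begin{proposition}\label{prop-fibre}
Let $E_1$ be a component of $E$. Let $\mathcal O(u)$ be the dense orbit in its image under $\gamma\times\gamma$, and $E'\subset E_1$ the open subset lying over $\mathcal O(u)$. Assume that
\begin{enumerate}
\item $u$ has full support in $W_P$, and
\item the vector $|x_0|-y$ is orthogonal to $\mathscr A_y$.
\end{enumerate}
Then $Z(E')$ is irreducible, and the generic fibre of $\gamma\colon Z(E')\to Y(u)$ is stably rational over the function field of $Y(u)$.
\end{proposition}

\begin{proof}
By (1), $Y(u)$ is irreducible. Let $k'$ be its function field, which is perfect, and $z\in Y(u)(k')$ the generic point. Choose $g\in\mathsf P(k')$ lifting $z$. Set $x_1=gx_0$, and let $\mathsf H\subset\mathsf U_{k'}$ be the stabilizer of $x_1$. The stabilizer of $\phi(x_1)$ is $\phi(\mathsf H)$.

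The Moy--Prasad filtration at $y$ is a $\phi$-stable central series of $\mathsf U$. Its quotients $\mathsf V_r$, $r>0$, are representations of $\bar G$ defined over $\mathbb F_q$. Their weight spaces $\mathsf V_r(a)$ are indexed by the affine roots $a$ with $a(y)=r$ and by the constant function $a=r$. For $z'=\bar g'\bar P_L\in\mathcal F_L$ set
\[
\mathsf H_{r,z'}=\bar g'\bigoplus_{a(|x_0|)\ge0}\mathsf V_r(a).
\]
The graded pieces of $\mathsf H$ are the $\mathsf H_{r,z}$.

\smallskip
\emph{Step 1: No non-zero $\mathbb F_q$-rational linear form $\lambda$ on $\mathsf V_r$ vanishes on $\mathsf H_{r,z}$.}
Such a form would vanish on $\mathsf H_{r,z'}$ for all $z'$ in the closure of $Y(u)$, and in particular for $z'=n\bar P_L$ with $n\in W_P^\phi$. Let $\Gamma$ be the finite group of isometries of $\breve{\mathscr A}$ generated by $W_P^\phi$ and $\phi$. As $\lambda$ is rational, it then vanishes on $\mathsf V_r(a)$ whenever $a\ge0$ at some point of the orbit $\Gamma|x_0|$.

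The fixed space of $\Gamma$ is $\mathscr A_y$, as one sees using the longest elements of the $\phi$-orbits in $P$. So by (2) the barycentre of $\Gamma|x_0|$ is $y$. Since $a(y)=r>0$, every $a$ is positive somewhere on this orbit. Thus $\lambda=0$.

\smallskip
\emph{Step 2: The surjective homomorphism}
\[
\psi_r\colon\mathsf V_r\times\phi(\mathsf H_{r,z})\to\mathsf V_r,\qquad(v,h)\mapsto\phi(v)-v+h,
\]
\emph{has geometrically connected kernel.}
The kernel is the restriction of the Lang cover of $\mathsf V_r$ to $\phi(\mathsf H_{r,z})$. If it were disconnected, the cover induced by some non-zero character $\mathrm{Tr}_{\mathbb F_q/\mathbb F_p}\circ\lambda$ of $\mathsf V_r^\phi$ would split. This is the Artin--Schreier cover $t^p-t=\lambda(v)$. It splits over a linear subspace only if $\lambda$ vanishes there. As $\lambda$ is rational, this contradicts Step 1.

\smallskip
\emph{Step 3: The morphism}
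\[
\Psi\colon\mathsf U_{k'}\times\phi(\mathsf H)\to\mathsf U_{k'},\qquad(n,h)\mapsto n^{-1}\phi(n)h,
\]
\emph{is a trivial bundle with fibre an affine space.}
Let $A_i\to B_i$ be the reduction of $\Psi$ modulo the $i$-th term of the central series. The map $A_{i+1}\to A_i\times_{B_i}B_{i+1}$ is a torsor under one of the groups $\ker\psi_r$. This group is connected and unipotent by Step 2, and the base is affine. So the torsor is trivial, and we conclude by induction.

\smallskip
\emph{Step 4.} Let $D=\{n\in\mathsf U_{k'};\ (x_1,n\phi(x_1))\in E'\}$. The fibre of $\gamma$ over $z$ is $\mathsf Ux_1$. The point $nx_1$ lies in $Z(E')$ exactly when $n^{-1}\phi(n)\in D$. So the generic fibre $Z(E')_z$ is the base of an $\mathsf H$-torsor $\tilde Z$ with
\[
\tilde Z\times\phi(\mathsf H)=\Psi^{-1}(D)\cong D\times\mathbb A^m .
\]
On the other hand, $E'\to\mathcal O(u)$ is Zariski locally trivial. By Lemma \ref{lem-rational}, its fibre $E_0$ is irreducible and stably rational over $k$. The map $(n',n)\mapsto(n'x_1,n'n\phi(x_1))$ makes $\mathsf U\times D$ an $\mathsf H\times\phi(\mathsf H)$-torsor over the fibre of $E'$ at $(z,\phi(z))$, which is $E_0\otimes_kk'$. Hence $D$, and with it $Z(E')_z$, is irreducible and stably rational over $k'$.

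By Lemma \ref{lem-lang}, every component of $Z(E')$ dominates $Y(u)$. So $Z(E')$ is irreducible.
\end{proof}

\subsection{The centre of a component}

For $x\in\Flag_K$ let $\mathrm{pr}(x)$ be the unique point of $\breve{\mathcal B}^\phi$ nearest to $|x|$. Let $Z$ be an irreducible component of $X_w(\tau)$. It lies in a Schubert variety, so it is quasi-compact.

\begin{lemma}
The map $\mathrm{pr}$ is constant on a dense open subset of $Z$.
\end{lemma}

\begin{proof}
Every point of $\breve{\mathcal B}^\phi$ lies in the closure of $j\mathfrak a$ for some $j\in\JJ$. Its distance from $|g\brK|$ is determined by $\brI j^{-1}g\brI$. On a quasi-compact subset of the affine flag variety, finitely many of these double cosets determine all the others, by G\"ortz's finiteness theorem (\cite{Go}, Theorem 2.10). So all of them are constant on a dense open subset of the inverse image of $Z$.
\end{proof}

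We call this value the \emph{centre} $y$ of $Z$. After translating $Z$ by an element of $\JJ$, we may assume that $y$ lies in the closure of $\mathfrak a$. We use the notation of Section \ref{sec-gate} for this $y$ and the orbit $O$ containing the generic point of $Z$. Let $\mathcal O(u)$ be the orbit of $(\gamma(x),\phi\gamma(x))$ for general $x\in Z$.

\begin{theorem}\label{thm-gate}
The element $u$ has full support in $W_P$. The rational map $\gamma\colon Z\dashrightarrow Y(u)$ is dominant, with stably rational generic fibre. The stabilizer of $Z$ in $\JJ$ is $\brP^\phi$.

In particular, $Z$ is stably birational to the Deligne--Lusztig variety of any element of minimal length in the elliptic class $C(Z):=C(u)$.
\end{theorem}

\begin{proof}
Let $E_1$ be the component of $E$ corresponding to $Z\cap O$. We check the hypotheses of Proposition \ref{prop-fibre}. Let $x\in Z$ be general, and put $\xi=|x_0|-y$.

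A point $y'\in\mathscr A_y$ close to $y$ is fixed by $\brP$. So its distance from $|x|$ equals its distance from $|x_0|$. This distance is minimal at $y'=y$, which gives (2).

Suppose that $u\in W_{P'}$ for a $\phi$-stable subset $P'\subsetneq P$. Since $u$ is longest in its double coset, $L\subset P'$. By Lang's theorem for $\bar P_{P'}$, we may translate $x$ by an element of $\brP^\phi$ so that $x\in\brP'x_0$. This does not change $\mathrm{pr}(x)=y$. Let $\omega$ be the sum of the fundamental coweights of the root system of $P$ indexed by $P\setminus P'$. For small $\epsilon>0$, the point $y+\epsilon\omega$ is fixed by $\phi$ and by $\brP'$. So its distance from $|x|$ is $\|\xi-\epsilon\omega\|$, and minimality gives $(\xi,\omega)\le0$. But the simple roots in $P$ are non-negative on $\xi$, and those in $P\setminus P'$ are positive on it. The inverse Cartan matrix has non-negative entries and positive diagonal, so $(\xi,\omega)>0$. This contradiction proves (1).

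The proposition and Lemma \ref{lem-lang} now show that $Z(E')$ is a dense open subset of $Z$. This proves the assertion on $\gamma$, and shows that $\brP^\phi$ stabilizes $Z$. Conversely, an element of $\JJ$ stabilizing $Z$ fixes $y$. It also preserves a connected component of $\Flag_K$, so it lies in the kernel of the Kottwitz homomorphism. Hence it lies in $\brP$.
\end{proof}

That the stabilizers are parahoric was first shown in \cite{ZZ}. The theorem also applies to finite unions of the $X_w(\tau)$, such as $X(\mu,\tau)_K$, since each component of such a union is the closure of a component of some $X_w(\tau)$.

\section{Counting the components}

\subsection{The setting}

From now on $G$ is unramified, $\brK$ is the hyperspecial subgroup fixing the origin $0$, and $\tau=1$. So $\phi=\s$ and $\JJ=G(F)$. Let $\Lambda$ be the coweight lattice. For $\lambda\in\Lambda$, let $\varepsilon^\lambda\in\tW$ be the translation by $\lambda$. The dominant chamber is the one containing $\mathfrak a$. The dual group $\hG$ is simply connected, and its maximal torus $\hT$ has character group $\Lambda$. For dominant $\nu$ we write $\nu^*=-w_0\nu$, and $W_\nu\subset W_0$ for its stabilizer.

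We use two known results. The variety $X_\mu(1)$ is of pure dimension $\langle\rho,\mu\rangle$ if it is non-empty (\cite{HV}, \cite{Ta}). The stabilizers of its components are hyperspecial (\cite{XZ}; see also \cite{HZZ}).

By Theorem \ref{thm-gate}, the centres are therefore hyperspecial vertices. As $G$ is adjoint, $\JJ$ permutes these transitively, and the stabilizer of $0$ is $\brK^\s$. So every $\JJ$-orbit of components has exactly one member $Z$ with centre $0$. Its generic point lies in $\brK\varepsilon^\nu\brK/\brK$ for a unique dominant $\nu$. With $u\in W_0$ as in Theorem \ref{thm-gate}, we call $(\nu,u)$ the \emph{type} of the orbit. We set $\vartheta(Z)=\vartheta(C(u))$.

\begin{theorem}\label{thm-main}
Suppose that $\s^d=-w_0$ on $\Lambda$. The number of $\JJ$-orbits of irreducible components $Z$ of $X_\mu(1)$ with $\vartheta(Z)\ge\pi/d$ equals $\FS_d(V_\mu)$.
\end{theorem}

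The proof occupies the next three subsections. The first two of them do not use the hypothesis on $d$.

\subsection{Demazure characters}

For a simple reflection $t$ with coroot $\alpha^\vee$, consider the operator
\[
D_t(f)=\frac{f-e^{-\alpha^\vee}t(f)}{1-e^{-\alpha^\vee}}
\]
on $\mathbb Z[\Lambda]$. These operators define $D_u$ for $u\in W_0$, with $D_uD_{u'}=D_{u*u'}$. They are linear over $\mathbb Z[\Lambda]^{W_0}$, and $D_{w_0}e^\mu=\ch V_\mu$. The Demazure characters $D_ue^{\nu'}$, for $\nu'$ dominant and $u$ longest in $uW_{\nu'}$, form a basis of $\mathbb Z[\Lambda]$. For a representation $V$ of $\hG$ and $\nu$ dominant, we expand in this basis:
\begin{equation}\label{eq-N}
e^\nu\ch V=\sum_{u,\nu'}N_V(\nu,u,\nu')\,D_ue^{\nu'}.
\end{equation}
We set $N_V(\nu,u,\nu')=0$ if $u$ is not longest in $uW_{\nu'}$.

\begin{theorem}\label{thm-demazure}
If $u$ has full support, then the number of $\JJ$-orbits of components of $X_\mu(1)$ of type $(\nu,u)$ is $N_{V_\mu}(\nu,u,\s\nu)$.
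\end{theorem}

\begin{proof}
For $\nu'$ dominant and $u$ longest in $uW_{\nu'}$, let
\[
S(u,\nu')=\{x'\in\brI\varepsilon^{u\nu'}\brK/\brK;\ \inv_K(\varepsilon^\nu,x')=\mu\}.
\]
We claim that $\dim S(u,\nu')\le\langle\rho,\mu+\nu'-\nu\rangle$, and that exactly $N_{V_\mu}(\nu,u,\nu')$ components have this dimension. We count points over $\mathbb F_Q$, where $Q=q^m\to\infty$ with $m$ sufficiently divisible. The passage from Hecke operators to Demazure operators in this limit is well known; compare \cite{Ion}.

Let $\mathcal H$ be the Iwahori--Hecke algebra of $G$ over the unramified extension of degree $m$, and $\mathbf e$ the spherical idempotent. Let $\theta_\lambda$ be the Bernstein elements, so $\theta_\lambda=Q^{-\langle\rho,\lambda\rangle}T_{\varepsilon^\lambda}$ for dominant $\lambda$. We identify $\mathcal H\mathbf e$ with $\mathbb C[\Lambda]$ by $\theta_\lambda\mathbf e\mapsto e^\lambda$. The Bernstein relation reads
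\[
T_t\,e^\lambda=Q\,e^{t\lambda}+(Q-1)\frac{e^\lambda-e^{t\lambda}}{1-e^{-\alpha^\vee}} .
\]
So $Q^{-1}T_t$ tends to $D_t$, and $\mathbf e$ tends to $D_{w_0}$.

The uniform probability measure on the double coset of $\varepsilon^{u\nu'}$, for the Iwahori subgroup on the left and the hyperspecial subgroup on the right, is therefore
\begin{equation}\label{eq-measure}
Q^{-\ell(u)-\langle\rho,\nu'\rangle}T_u\theta_{\nu'}\mathbf e=Q^{-\langle\rho,\nu'\rangle}\bigl(D_ue^{\nu'}+o(1)\bigr).
\end{equation}
The one on the spherical double coset of $\varepsilon^\mu$ is $Q^{-\langle\rho,\mu\rangle}\mathbf e\theta_\mu\mathbf e=Q^{-\langle\rho,\mu\rangle}\zeta\mathbf e$, where $\zeta=\ch V_\mu+o(1)$ is central. Its product with the measure attached to $\varepsilon^\nu$ is $Q^{-\langle\rho,\nu+\mu\rangle}e^\nu\zeta$. All these elements lie in a fixed finite-dimensional space.

The coefficient of \eqref{eq-measure} in this product is the probability that a point in position $\mu$ from $\varepsilon^\nu$ lies in $S(u,\nu')$. By \eqref{eq-N} it is
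\[
Q^{\langle\rho,\nu'-\nu-\mu\rangle}\bigl(N_{V_\mu}(\nu,u,\nu')+o(1)\bigr).
\]
There are $Q^{\langle2\rho,\mu\rangle}(1+o(1))$ points in position $\mu$. The claim follows from the Lang--Weil estimate.

Now take $y=0$ and $O=\brK\varepsilon^\nu\brK/\brK$ in Section 2, so that $x_0=\varepsilon^\nu$. The fibre of $E$ over $x_0$ is the disjoint union of the $S(u,\s\nu)$, and its components correspond to those of $E$. Each of them is stable under the stabilizer of $x_0$, which maps onto $\bar P_L$. Hence if its generic point lies in $S(u,\s\nu)$, then $u$ is longest in its double coset, and $\mathcal O(u)$ is the dense orbit in the image of the corresponding component of $E$. So there are $N_{V_\mu}(\nu,u,\s\nu)$ components of $E$ of dimension $\dim O+\langle\rho,\mu\rangle$ with dense orbit $\mathcal O(u)$.

If $u$ has full support, Proposition \ref{prop-fibre} applies to each of them, because $\mathscr A_0$ is a point. It yields a component of $X_\mu(1)$ which is stable under $\brK^\s$, and thus has centre $0$. By Lemma \ref{lem-lang}, every component with centre $0$ and type $(\nu,u)$ arises exactly once.
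\end{proof}

\subsection{Adapted bases}

Let $v_\nu\in V_\nu$ be a highest weight vector, and $v_\nu^*\in V_\nu^*$ the lowest weight vector dual to it. Fix dominant $\nu,\nu'$. For $u\in W_0$ let $K_u\subset V_\nu^*\otimes V_{\nu'}$ be the $\hG$-submodule generated by $v_\nu^*\otimes\dot uv_{\nu'}$. In particular $K_{w_0}\cong V_{\nu^*+\nu'}$.

We need Kumar's character formula \cite{Ku}: for dominant $\lambda,\lambda'$, the submodule of $V_\lambda\otimes V_{\lambda'}$ generated by $v_\lambda\otimes\dot xv_{\lambda'}$ has character $D_{w_0}(e^\lambda D_xe^{\lambda'})$.

\begin{lemma}\label{lem-kumar}
We have $\dim\Hom_{\hG}(K_u,V)=\sum_{u'\ge u}N_V(\nu,u',\nu')$.
\end{lemma}

\begin{proof}
Let $[f,g]$ be the multiplicity of the trivial character in $D_{w_0}(fg)$. Each $D_t$ is self-adjoint for this pairing, because $D_t(D_t(f)g)=D_t(f)D_t(g)$. By Kumar's formula, $[e^\lambda,D_xe^{\lambda'}]$ is $1$ if $\lambda+x\lambda'=0$, and $0$ otherwise. Indeed, a non-zero invariant linear form must be non-zero on the generator, which then has weight $0$. If the generator has weight $0$, the duality pairing is non-zero on it.

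We apply $-w_0$ to \eqref{eq-N}, and write $u'^*=w_0u'w_0$. Since $\ch K_u=D_{w_0}(e^{\nu^*}D_{w_0u}e^{\nu'})$, we get
\[
\dim\Hom_{\hG}(K_u,V)=[e^{\nu^*}\ch V^*,D_{w_0u}e^{\nu'}]=\sum_{u',\lambda}N_V(\nu,u',\lambda)\,[e^{\lambda^*},D_xe^{\nu'}],
\]
where $x=(u'^*)^{-1}*(w_0u)$. The last bracket is non-zero exactly when $\lambda=\nu'$ and $x\in W_{\lambda^*}w_0$. As $u'$ is longest in $u'W_\lambda$, the element $x$ is longest in $W_{\lambda^*}x$. So the condition on $x$ is that $x=w_0$, which is equivalent to $u'\ge u$.
\end{proof}

For $a\in\Hom_{\hG}(V_\nu^*\otimes V_{\nu'},V)$ set $\ev_u(a)=a(v_\nu^*\otimes\dot uv_{\nu'})\in V$.

\begin{lemma}\label{lem-basis}
There are a subset $\mathbb B(\nu,\nu')\subset\Hom_{\hG}(V_\nu^*\otimes V_{\nu'},V)$ and a labelling $a\mapsto u(a)\in W_0$ of its elements such that, for every $u\in W_0$:
\begin{enumerate}
\item exactly $N_V(\nu,u,\nu')$ elements have label $u$;
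\item $\ev_u(a)=0$ unless $u(a)\ge u$;
\item the vectors $\ev_u(a)$ with $u(a)\ge u$ are linearly independent.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal L$ be the globally generated line bundle on $\mathcal X=\hG/\widehat B^-\times\hG/\widehat B$ whose space of sections is dual to $V_\nu^*\otimes V_{\nu'}$. Let $\mathcal X_u$ be the closure of the $\hG$-orbit of $(\widehat B^-,\dot u\widehat B)$. Then $\mathcal X_{u'}\subset\mathcal X_u$ if and only if $u'\ge u$. We regard $a$ as an invariant section of $\mathcal L\otimes V$. It vanishes on $\mathcal X_u$ exactly when $\ev_u(a)=0$.

We use two consequences of the Frobenius splitting of $\mathcal X$ (\cite{BK}, Sections 2.3 and 3.1). Scheme-theoretic intersections of reduced unions of the $\mathcal X_u$ are reduced. Every section of $\mathcal L$ on such a union extends to $\mathcal X$.

Let $R_u$ be the space of invariant sections of $\mathcal L\otimes V$ on $\mathcal X_u$ that vanish on all $\mathcal X_{u'}$ with $u'>u$. Adding one orbit at a time, we see that the invariant sections on $\mathcal X_u$ form a space of dimension $\sum_{u'\ge u}\dim R_{u'}$. This space is $\Hom_{\hG}(K_u,V)$. By Lemma \ref{lem-kumar} and descending induction, $\dim R_u=N_V(\nu,u,\nu')$.

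Choose a basis of $R_u$. Extend its elements by zero over the $\mathcal X_{u'}$ with $u'\not\le u$, and then to invariant sections on $\mathcal X$. Give the resulting elements the label $u$. Then (1) and (2) hold. For (3), consider a non-trivial relation on $\mathcal X_u$, and let $u'$ be maximal among the labels occurring in it. Restriction to $\mathcal X_{u'}$ gives a non-trivial relation in the basis of $R_{u'}$, a contradiction.
\end{proof}

\subsection{A basis permuted by rotation}

Now let $\s^d=-w_0$ and $V=V_\mu$. We let $\s$ act on $\hG$ by the pinned automorphism, and recall that $s=\exp(\pi i\rho/d)\s$.

The principal $SL_2$ of the pinning is fixed by $\s$. Within it, $\exp(\pi i\rho)$ is conjugate to a representative $\dot w_0$ of $w_0$. So $s^d$ is $\hG$-conjugate to $\dot w_0\s^d$, which acts on $\hT$ by inversion. This has two consequences:
\begin{itemize}
\item Every element of $\hT\dot w_0\s^d$ is $\hG$-conjugate to $s^d$.
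\item By the Cartan--Helgason theorem (\cite{Hel}, Chapter V, Theorem 4.1), $\dim V_\lambda^{\hH}$ is $1$ if $\lambda\in2\Lambda$, and $0$ otherwise.
\end{itemize}

We take indices $j$ modulo $d$. The group $\hG^d$ acts on $(\hG\s)^d$ by $(g_j)\mapsto(h_jg_jh_{j+1}^{-1})$. The orbit $\Omega$ of $\mathbf s=(s,\dots,s)$ consists of the tuples whose product is $\hG$-conjugate to $s^d$. The stabilizer of $\mathbf s$ is
\[
\tilde H=\{(h,\ s^{-1}hs,\ \dots,\ s^{1-d}hs^{d-1});\ h\in\hH\}.
\]
Let $I$ be the space of $\tilde H$-invariants in $V^{\otimes d}$. As a representation of $\hH\cong\tilde H$, the space $V^{\otimes d}$ is isomorphic to
\[
V'=V_\mu\otimes V_{\s\mu}\otimes\dots\otimes V_{\s^{d-1}\mu}.
\]
The group $\tilde H$ is stable under cyclic permutation of the factors. So $I$ is stable under the rotation $c(v_1\otimes\dots\otimes v_d)=v_d\otimes v_1\otimes\dots\otimes v_{d-1}$.

Let $\mathcal S$ be the set of tuples $\mathbf a=(\nu_j,a_j)_{j=1,\dots,d}$ with $\nu_j$ dominant, $a_j\in\mathbb B(\nu_j,\s\nu_{j+1})$, and
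\[
u(a_1)*\s(u(a_2))*\dots*\s^{d-1}(u(a_d))=w_0 .
\]
By \eqref{eq-rotate}, $\mathcal S$ is stable under cyclic permutation.

Fix linear isomorphisms $\s\colon V_\nu\to V_{\s\nu}$ with $\s(gv)=\s(g)\s(v)$. Then every element of $\hG\s$ defines a map $V_\nu\to V_{\s\nu}$. For $\mathbf a\in\mathcal S$ we define $f_{\mathbf a}\colon(\hG\s)^d\to V^{\otimes d}$ by
\[
f_{\mathbf a}(g_1,\dots,g_d)=\sum_{e_1,\dots,e_d}\ \bigotimes_{j=1}^d a_j\bigl(e_j^*\otimes g_je_{j+1}\bigr).
\]
Here $e_j$ runs through a basis of $V_{\nu_j}$, and $e_j^*$ is the dual basis vector. The function $f_{\mathbf a}$ is $\hG^d$-equivariant, so $f_{\mathbf a}(\mathbf s)\in I$. Rotating the tuple $\mathbf a$ has the effect of applying $c$ to $f_{\mathbf a}(\mathbf s)$.

\begin{proposition}\label{prop-basis}
The vectors $f_{\mathbf a}(\mathbf s)$, $\mathbf a\in\mathcal S$, form a basis of $I$.
\end{proposition}

\begin{proof}
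We first count them. Multiply $e^{\nu_1}$ successively by $\ch V_\mu,\ch V_{\s\mu},\dots$, and apply \eqref{eq-N} and its $\s$-conjugates. The $D_u$ commute with multiplication by characters of $\hG$, so
\[
e^{\nu_1}\ch V'=\sum\ \prod_{j=1}^dN_V(\nu_j,u_j,\s\nu_{j+1})\ D_{u_1*\s(u_2)*\dots*\s^{d-1}(u_d)}\,e^{\s^d\nu_{d+1}} .
\]
The sum runs over $u_1,\dots,u_d$ and $\nu_2,\dots,\nu_{d+1}$, where for the moment $\nu_{d+1}$ is independent of $\nu_1$. In each non-zero term the Demazure product is longest in its coset modulo $W_{\s^d\nu_{d+1}}$, because its last factor is. Comparing coefficients, we find
\[
\#\mathcal S=\sum_\nu N_{V'}(\nu,w_0,\s^d\nu)=\sum_\nu\dim\Hom_{\hG}(V_{2\nu^*},V')=\dim I .
\]
The second equality is Lemma \ref{lem-kumar} for $u=w_0$, together with $\s^d\nu=\nu^*$. The third is the Cartan--Helgason theorem.

It remains to prove linear independence. Suppose that $\sum\kappa_{\mathbf a}f_{\mathbf a}(\mathbf s)=0$ is a non-trivial relation. By equivariance, $\sum\kappa_{\mathbf a}f_{\mathbf a}$ vanishes on $\Omega$. Among the tuples with non-zero coefficient, choose $\mathbf a=(\nu_j,a_j)$ with $\sum\langle\rho,\nu_j\rangle$ maximal. By \eqref{eq-w0} there are $u_j\le u(a_j)$ with $u_1\s(u_2)\cdots\s^{d-1}(u_d)=w_0$. For all $t_j\in\hT$, the tuple $(\dot u_j\s t_j)_j$ has product in $\hT\dot w_0\s^d$. So it lies in $\Omega$.

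We evaluate the relation on these tuples, and take the coefficient of the character $\prod_j\nu_{j+1}(t_j)$ of $\hT^d$. A tuple $\mathbf a'=(\nu'_j,a'_j)$ contributes only if each $\nu_j$ is a weight of $V_{\nu'_j}$. By maximality this forces $\nu'_j=\nu_j$ for all $j$. We obtain
\[
\sum_{\mathbf a':\ \nu'_\bullet=\nu_\bullet}\kappa_{\mathbf a'}\ \ev_{u_1}(a'_1)\otimes\dots\otimes\ev_{u_d}(a'_d)=0 .
\]
By Lemma \ref{lem-basis}, the non-zero tensors in this sum are linearly independent, and the tensor attached to $\mathbf a$ is non-zero. So $\kappa_{\mathbf a}=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
We compute the trace of $c$ on $I$ in two ways.

By Proposition \ref{prop-basis}, it is the number of constant tuples in $\mathcal S$. This is the sum of the $N_V(\nu,u,\s\nu)$ over all $\nu$ and all $u$ with $u*\s(u)*\dots*\s^{d-1}(u)=w_0$. By Proposition \ref{prop-angle} and Theorem \ref{thm-demazure}, it is the number of $\JJ$-orbits of components with $\vartheta(Z)\ge\pi/d$.

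On the other hand, the projection onto $I$ is given by averaging over $\hH_c$. The trace of $c\circ(h_1\otimes\dots\otimes h_d)$ on $V^{\otimes d}$ is $\tr(h_d\cdots h_1,V)$. For $h_j=s^{1-j}hs^{j-1}$ we have $h_d\cdots h_1=s^{-d}(sh)^d$. So the trace of $c$ on $I$ is $\FS_d(V)$.
\end{proof}

\subsection{Examples}\label{sec-examples}

Let $W'$ be the Weyl group of $\hH$, and $\rho'$ the half sum of its positive roots. By Weyl's integration formula,
\begin{equation}\label{eq-weyl}
\int_{\hH_c}\tr(h^d,V)\,dh=\sum_{x\in W'}\mathrm{sgn}(x)\,\dim V\Bigl(\frac{\rho'-x\rho'}{d}\Bigr).
\end{equation}
Here the weight spaces are taken for a maximal torus of $\hH$, and non-integral weights contribute $0$.

\begin{proof}[Proof of Corollary \ref{intro-unitary}]
We have $\s=-w_0$, $\hG=SL_n$ and $\hH=SO_n$. The element $w\s=-ww_0$ is elliptic exactly when all cycles of the permutation $ww_0$ have odd length. Its smallest angle is then $\pi/e$, where $e$ is the length of the longest cycle.

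As $d$ is odd and $\s^2=1$, we have $s^{1-d}\in\hH_c$. After translating $h$ by this element, the argument of the trace in $\FS_d$ becomes $s^{d(d-1)}h^d$. The element $s^{d(d-1)}$ is a scalar $\pm1$ in $SO_n$, so it can be absorbed into $h$. Thus $\FS_d(V)$ is given by \eqref{eq-weyl}.

The coordinates of $2\rho'$ are the non-negative numbers among $n-2,n-4,\dots$. The weight $(\rho'-x\rho')/d$ is integral exactly when $x$ fixes $2\rho'$ modulo $d$. Group the coordinates by their residues modulo $d$, up to sign. Then one sees that these $x$ form the Weyl group of $\hH_d$. Moreover, $\rho'/d$ differs from the half sum of the positive roots of $\hH_d$ by a vector invariant under this Weyl group. So the right hand side of \eqref{eq-weyl} is $\dim V^{\hH_d}$.

For signature $(r,n-r)$ we have $V=\bigwedge^r\mathbb C^n$, and the basic class is unramified when $r(n-r)$ is even. The $SO_m$-invariants in $\bigwedge\mathbb C^m$ have Poincar\'e polynomial $1+z^m$. The $GL_m$-invariants in $\bigwedge(\mathbb C^m\oplus\mathbb C^{m*})$ have Poincar\'e polynomial $1+z^2+\dots+z^{2m}$. This gives the last formula.
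\end{proof}

\begin{example}
Let $n$ be odd. For $r=1$ the coefficient is $0$ if $d<n$, and $1$ otherwise. So there is a single orbit, with the twisted Coxeter class $(n)$, as the Bruhat--Tits stratification shows. For $r=2$ and $d\le n$ the coefficient is $(d-1)/2$. So each of $3,5,\dots,n$ is the largest part for exactly one orbit of components.
\end{example}

\begin{example}
Let $G=SO_{2n+1}$ be split. Then $\hG=Sp_{2n}$ and $\hH=GL_n$, and every $d$ is allowed. Elliptic classes are partitions of $n$, given by the lengths of the negative cycles. The condition $\vartheta\ge\pi/d$ says that all parts are $\le d$. We have $s\in\hH_c$, and $s^d$ is a scalar in $GL_n$, so $\FS_d$ is again given by \eqref{eq-weyl}. The same calculation shows that the number of orbits with all parts $\le d$ is the dimension of the invariants of $\prod_{i\in\mathbb Z/d}GL_{m_i}$ in $V_\mu$. Here $m_i$ is the number of elements of $\{1,\dots,n\}$ congruent to $i$.
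\end{example}

\begin{example}
In type $G_2$ the three elliptic classes have angles $\pi/3$, $2\pi/3$ and $\pi$. So $\FS_1$, $\FS_2$ and $\FS_3$ determine the number of orbits of each class. Let $V_\mu$ be the adjoint representation. There are two orbits, as the zero weight space has dimension $2$. Under $\hH=SO_4$ the representation is the sum of three orthogonal irreducible ones, of dimensions $3$, $3$ and $8$. The involution acts on them by $1$, $1$ and $-1$. Hence $\FS_1=0$ and $\FS_2=1$. So one orbit is stably birational to the Coxeter surface $X(s_1s_2)$, and the other to the fourfold $X(s_1s_2s_1s_2)$.
\end{example}

\end{document}
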